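# Transport Dependency: Detection Boundaries of Optimal Transport Based Independence Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transport dependency $\tau$ is the optimal transport cost between a joint law and the product of its marginals. Its empirical version is used to test independence, although it is strongly biased in high dimensions. We determine the power of the resulting permutation test under squared distance costs on flat tori of dimensions $r\ge q$, with $d=r+q$. For smooth alternatives of strength $\varepsilon$ and $q\ge3$, the power is governed by the sign of an explicit covariance. If it is positive, the test attains the parametric rate $\varepsilon\approx n^{-1/2}$ up to logarithms. If it is negative, the power tends to *zero* for alternatives far beyond that rate, and jumps to one at a sharp threshold of order $n^{-2/d}$. The same dichotomy holds for the Wasserstein goodness-of-fit test. Over arbitrary alternatives and for all $d\ge5$, the test needs $\tau\gtrsim n^{-2/d}$, which is the order of its bias. This is polynomially worse than the minimax rate $n^{-\min(1/2,\,6/(2r+q))}$.

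## 1 Introduction

Let $\xi$ and $\zeta$ be random variables with joint law $\gamma$ and marginals $\mu$ and $\nu$. Nies, Staudt and Munk (2021) quantify their association by the *transport dependency*
$$\tau(\gamma)=T_c(\gamma,\mu\otimes\nu),$$
where $T_c$ is the optimal transport cost; see also Móri and Székely (2020) and Mordant and Segers (2022). To test independence, they compare $\tau(\hat\gamma_n)$, computed from $n$ observations, with the values $\tau(\hat\gamma_n^\sigma)$ obtained after randomly permuting the second components.

Their simulations contain a puzzle. With five-dimensional $\xi$ and $\zeta$, the statistic is heavily biased, yet it detects linear relations well. For the uniform law on a sphere, it rejects *less* often than under independence. They leave open which dependencies can be detected in such situations. A similar question arises for any test built on an empirical Wasserstein distance. Calibration removes the bias under the null hypothesis, so does the test escape the curse of dimensionality? We answer this for the quadratic cost.

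**Prior work.** Existing guarantees for plug-in Wasserstein tests require the population distance to exceed the estimation error of the empirical measure (Warren, 2021; Maillard and Saumard, 2026). They give no information below that level. Feng and Mordant (2026) and Feng (2026) study the fluctuations of the quadratic matching cost on the torus, which concern the null hypothesis. Multiscale tests for Wasserstein alternatives were designed by Do Ba et al. (2011) for two samples and by Neykov et al. (2023) for conditional independence.

Two earlier findings resemble ours. Bellemare et al. (2017) noticed that an expected empirical Wasserstein loss can be minimized by the wrong distribution. Bhattacharya (2020) found direction-dependent detection thresholds for nearest neighbor two-sample tests. We are not aware of a detection boundary for an empirical optimal transport test in high dimensions.

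**Local power.** Suppose that the marginals have smooth positive densities $f$ and $g$ in dimensions $r,q\ge3$, and that $\gamma$ has density $1+\varepsilon h$ with respect to $\mu\otimes\nu$. Our main result (Theorem 3.2) is the expansion
$$\tau(\hat\gamma_n)-\tau(\hat\gamma_n^\sigma)\;\approx\; I(h)\,\varepsilon^2+\frac{d-2}{2d}\,b_n\,\mathrm{Cov}\big(f(\xi)^{-2/d},\,g(\zeta)^{-2/d}\big). \tag{1.1}$$
Here $I(h)>0$, and $b_n\asymp n^{-2/d}$ is the mean cost of transporting $n$ uniform points to the uniform law. The first term is the signal. The second is the change of the bias. It is linear in $\varepsilon$, so it dominates when the dependency is weak. For $\varepsilon\ge n^{-1/2}(\log n)^7$, we conclude (Corollary 3.3):

- If the covariance is positive, the power tends to one.
- If it is negative, the power tends to zero below an explicit threshold $\varepsilon_n^*\asymp n^{-2/d}$ and to one above it.

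The second case occurs for every pair of non-uniform marginals. The test therefore suffers from the curse of dimensionality even within smooth one-parameter families.

**Worst-case power.** Without smoothness, the test can miss dependencies as large as its bias (Theorem 4.1), while other tests do much better (Theorem 4.2). The table gives the size of $\tau(\gamma)$ needed for detection, up to logarithms, when $r\ge q\ge 3$.

| Alternatives | Transport dependency test | Best test |
|---|---|---|
| smooth, positive covariance | $n^{-1}$ | $n^{-1}$ |
| smooth, negative covariance | $n^{-4/d}$ | $n^{-1}$ |
| arbitrary | $n^{-2/d}$ | $n^{-\min(1/2,\,6/(2r+q))}$ |

**Methods and scope.** Near the threshold, both terms of (1.1) are polynomially smaller than the bias, so they cannot be obtained by subtracting two first-order asymptotics. We instead differentiate the statistic along a flow that moves the sample. The derivative involves the matrix of second moments of the optimal displacements, and this matrix is needed to leading order only.

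The argument is specific to the quadratic cost. We do not determine the exact threshold when the covariance vanishes, nor the power in the logarithmic window above $n^{-1/2}$.

## 2 Preliminaries

**Notation.** Let $\mathbb T=\mathbb R/\mathbb Z$, $X=\mathbb T^r$, $Y=\mathbb T^q$ and $d=r+q$. For $z,w\in\mathbb T^d$, the difference $z-w$ denotes a shortest representative in $\mathbb R^d$. The cost is $c(z,w)=|z-w|^2$. We write $T=T_c$ and $W=T^{1/2}$, and $W_\infty$ for the smallest possible maximal displacement of a coupling.

Integrals are written $\alpha\varphi=\int\varphi\,d\alpha$, and hats denote empirical measures. The letter $m$ stands for $\mu\otimes\nu$ and for its density, if there is one. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $n$, which is assumed large.

**Optimal transport.** Probability measures $\alpha,\beta$ on $\mathbb T^d$ have mutually $c$-conjugate *potentials* $\varphi,\psi$ with
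$$T(\alpha,\beta)=\alpha\varphi+\beta\psi,\qquad \varphi(z)+\psi(w)\le|z-w|^2. \tag{2.1}$$
The periodic extension of $\psi$ is such that $|w|^2-\psi(w)$ is convex. Hence its one-sided directional derivatives $\partial\psi(w;v)$ exist. If $(z,w)$ lies in the support of an optimal plan, then $2(w-z)$ is a supergradient of $\psi$ at $w$. In particular,
$$\partial\psi(w;v)\le 2(w-z)\cdot v,\qquad 2|z-w|\le \mathrm{Lip}(\psi)\le\sqrt d. \tag{2.2}$$
Conjugacy also gives $|\varphi+\psi|\le\mathrm{Lip}(\psi)^2/4$. If $\alpha$ has finitely many atoms $z_k$, we choose $\psi(w)=\min_k\big(|z_k-w|^2-\varphi(z_k)\big)$.

Let $\mathcal D_j$ be the partition into dyadic cubes of side $2^{-j}$. For every $J$ (Weed and Bach, 2019, Proposition 1),
$$T(\alpha,\beta)\lesssim4^{-J}+\sum_{j=1}^J4^{-j}\sum_{Q\in\mathcal D_j}|\alpha(Q)-\beta(Q)|. \tag{2.3}$$
If $\beta=\hat\alpha_n$ and $\alpha$ charges $N$ cubes of $\mathcal D_j$, the inner sum has mean at most $(N/n)^{1/2}$. Thus, uniformly over laws $\alpha$ on $\mathbb T^k$,
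$$\mathbb E\,T(\hat\alpha_n,\alpha)\lesssim\begin{cases}n^{-1/2}&k\le3,\\ n^{-1/2}\log n&k=4,\\ n^{-2/k}&k\ge5.\end{cases} \tag{2.4}$$
If $k\ge3$ and $\alpha$ has a density bounded above and away from zero, then (García Trillos and Slepčev, 2015)
$$W_\infty(\hat\alpha_n,\alpha)\lesssim(\log n/n)^{1/k}\quad\text{with probability }1-O(1/n). \tag{2.5}$$
We set $b_n=\mathbb E\,T(\hat\alpha_n,\alpha)$ for $\alpha$ uniform on $\mathbb T^d$. For $d\ge5$, (2.4) and a volume comparison give $b_n\asymp n^{-2/d}$.

**Permutation tests.** Given i.i.d. observations $(\xi_i,\zeta_i)_{i=1}^n$, let $\hat\gamma_n^\sigma$ be the empirical measure of $(\xi_i,\zeta_{\sigma(i)})_{i=1}^n$. Fix a level $a\in(0,1)$ and draw $B\ge1/a$ independent uniform permutations, where $B$ may depend on $n$. The *transport dependency test* rejects if
$$1+\#\{j:\tau(\hat\gamma_n^{\sigma_j})\ge\tau(\hat\gamma_n)\}\le a(B+1).$$
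For a single uniform permutation $\sigma$, put
$$D_n=\tau(\hat\gamma_n)-\tau(\hat\gamma_n^\sigma).$$
By Markov's inequality, the power tends to one if $\mathbb P(D_n>0)\to1$ and to zero if $\mathbb P(D_n>0)\to0$.

The following computation, which goes back to Bai and Hsing (2005), lets us treat the permuted sample as a null sample.

**Lemma 2.1 (permuted samples).** *Let $\gamma=(1+H)m$ have marginals $\mu$ and $\nu$, with $mH^2\le1/2$. An event of probability $p$ under $m^{\otimes n}$ has probability at most $\sqrt{2p}$ under the law of the permuted sample.*

*Proof.* The operator $K:L^2(\nu)\to L^2(\mu)$ with kernel $1+H$ has singular values $1,\lambda_1,\lambda_2,\dots$, where $\sum\lambda_j^2=mH^2$. The density $L$ of the permuted sample is the kernel of $K^{\otimes n}$ composed with the projection onto symmetric tensors. Its squared Hilbert–Schmidt norm is a sum over multisets of $n$ indices, so
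$$m^{\otimes n}L^2\le\prod_j(1-\lambda_j^2)^{-1}\le(1-mH^2)^{-1}\le2.$$
The Cauchy–Schwarz inequality completes the proof. ∎

## 3 Transport dependency test: local power

In this section, $\mu$ and $\nu$ have positive $C^\infty$ densities $f$ and $g$.

**Definition 3.1 (smooth alternatives).** Let $h\ne0$ be a $C^\infty$ function with $\int h(x,y)\,\mu(dx)=0$ for all $y$ and $\int h(x,y)\,\nu(dy)=0$ for all $x$. For $0\le\varepsilon\le1/\|h\|_\infty$, the law $\gamma_\varepsilon=(1+\varepsilon h)m$ has marginals $\mu$ and $\nu$. With $u$ solving $-\mathrm{div}(m\nabla u)=hm$, define
$$I(h)=\int|\nabla u|^2\,dm,\qquad \kappa(h)=\int h\,m^{-2/d}\,dm.$$

The covariance in (1.1) equals $\varepsilon\kappa(h)$. Moreover, $\tau(\gamma_\varepsilon)\asymp\varepsilon^2$. The lower bound follows by testing against the Lipschitz function $h$, and the upper bound from the flow in Appendix A.

**Theorem 3.2 (expansion of the test statistic).** *Let $r,q\ge3$, and let the data be drawn from $\gamma_\varepsilon$ with $n^{-1/2}(\log n)^7\le\varepsilon=\varepsilon_n\le n^{-1/d}\log n$. Then*
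$$D_n=I(h)\,\varepsilon^2+\frac{d-2}{2d}\,\kappa(h)\,b_n\,\varepsilon+o_{\mathbb P}\big(\varepsilon^2+b_n\varepsilon\big).$$

The proof is in Appendix A. The expansion determines the power whenever its two terms do not cancel.

**Corollary 3.3 (detection boundary).** *Let $r,q\ge3$ and $\varepsilon_n\ge n^{-1/2}(\log n)^7$. The power of the transport dependency test against $\gamma_{\varepsilon_n}$ behaves as follows.*

1. *If $\kappa(h)>0$, it tends to one.*
2. *If $\kappa(h)<0$, it tends to zero when $\limsup\varepsilon_n/\varepsilon_n^*<1$ and to one when $\liminf\varepsilon_n/\varepsilon_n^*>1$, where*
$$\varepsilon_n^*=\frac{d-2}{2d}\,\frac{|\kappa(h)|}{I(h)}\,b_n\asymp n^{-2/d}.$$
3. *If $\kappa(h)=0$, it tends to one when $\liminf n^{2/d}\varepsilon_n>0$.*

*Proof.* Along indices with $\varepsilon_n\le n^{-1/d}\log n$, Theorem 3.2 determines the sign of $D_n$. Along the others, $n^{2/d}\tau(\gamma_{\varepsilon_n})\to\infty$, and part 1 of Theorem 4.1 applies. ∎

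No test has nontrivial power when $\varepsilon_n=o(n^{-1/2})$, because $\chi^2(\gamma_{\varepsilon_n}^{\otimes n},m^{\otimes n})\to0$. Part 1 is therefore optimal up to the logarithm.

**Example 3.4 (blind directions).** Suppose that neither $f$ nor $g$ is constant, and let
$$h(x,y)=\big(f(x)^{-2/d}-\mu f^{-2/d}\big)\big(g(y)^{-2/d}-\nu g^{-2/d}\big).$$
Then $\kappa(\pm h)=\pm mh^2$. A sample covariance detects both of the laws $(1\pm\varepsilon h)m$ from $O(\varepsilon^{-2})$ observations. The transport dependency test matches this up to logarithms for the plus sign. For the minus sign, it needs of order $\varepsilon^{-d/2}$ observations.

This suggests a reason for the spherical experiment of Nies et al. (2021). On the sphere in $\mathbb R^5\times\mathbb R^5$, both marginal densities decrease with the radius, and $|\xi|^2+|\zeta|^2=1$. The covariance in (1.1) is thus negative. The explanation is only heuristic, since their alternative is singular and their cost is different.

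The phenomenon also affects the goodness-of-fit test studied by Hallin, Mordant and Segers (2021).

**Corollary 3.5 (goodness of fit).** *Let $d\ge5$, let $m$ be any positive $C^\infty$ probability density on $\mathbb T^d$, and let $h\neq0$ be $C^\infty$ with $mh=0$. Corollary 3.3 holds for the test that rejects when $T(\hat\gamma_n,m)$ exceeds its $(1-a)$-quantile under $m$.*

## 4 Transport dependency test: worst-case power

We now allow arbitrary laws, which may change with $n$.

**Theorem 4.1 (the bias is the detection limit).** *Let $r,q\ge1$ and $d\ge5$.*

1. *If $n^{2/d}\tau(\gamma^{(n)})\to\infty$, the power of the transport dependency test against $\gamma^{(n)}$ tends to one.*
2. *There are $c_0>0$ and laws $\gamma^{(n)}$ with $\tau(\gamma^{(n)})\ge c_0n^{-2/d}$ against which its power tends to zero.*

*Proof of part 1.* Since the cost is additive,
$$T(\hat\mu_n\otimes\hat\nu_n,m)\le T(\hat\mu_n,\mu)+T(\hat\nu_n,\nu)\le T(\hat\gamma_n,\gamma). \tag{4.1}$$
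Thus $\tau(\hat\gamma_n)^{1/2}\ge\tau(\gamma)^{1/2}-O_{\mathbb P}(n^{-1/d})$ by (2.4). Given the data, $n\hat\gamma_n^\sigma(Q)$ is hypergeometric for each cube $Q$. Its mean is $n(\hat\mu_n\otimes\hat\nu_n)(Q)$, and its variance is at most its mean. Hence (2.3) gives $\mathbb E\,\tau(\hat\gamma_n^\sigma)\lesssim n^{-2/d}$. ∎

Part 2 is proved in Appendix A. To measure the loss, we determine the minimax rate. It follows from (2.3), used as in Do Ba et al. (2011), and a theorem of Diakonikolas and Kane (2016). For $k_1\ge k_2\ge2$, they consider distinguishing product laws on a $k_1\times k_2$ table from laws at $\ell_1$-distance at least $\delta$ from every product law, with both error probabilities at most $1/3$. They show that a sample size of order
$$\max\big(k_1^{2/3}k_2^{1/3}\delta^{-4/3},\ (k_1k_2)^{1/2}\delta^{-2}\big) \tag{4.2}$$
is sufficient, and that it is necessary when $\delta$ is at most a universal constant $\delta_0$.

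**Theorem 4.2 (minimax rate).** *Let $r\ge q\ge1$ and $\rho_n=n^{-\min(1/2,\,6/(2r+q))}$.*

1. *For each $a\in(0,1)$, there are a constant $C$ and tests with level $a$ under all product laws and power at least $1-a$ whenever $\tau(\gamma)\ge C\rho_n$. If $r=q=4$, this holds with an additional factor $(\log n)^2$.*
2. *For some $c_0>0$, no test separates $\tau=0$ from $\tau\ge c_0\rho_n$ with both error probabilities at most $1/3$.*

*Proof.* Choose $J$ with $4^{-J}\asymp\rho_n$, and put $L_j=1+\min(j,J-j)$. For each $1\le j\le J$, run the test behind (4.2) on the table $\mathcal D_j$. A majority vote over $O(L_j)$ disjoint subsamples reduces its error probabilities to $a2^{-1-L_j}$. Reject if any level rejects. This test has level $a$.

The $\ell_1$-distance to the product of the marginals is at most three times the distance to the nearest product law. The power is therefore at least $1-a$ if, for some $j$,
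$$\sum_{Q\in\mathcal D_j}|\gamma(Q)-m(Q)|\ge\delta_j:=CL_j\big(2^{j(2r+q)/4}n^{-3/4}+2^{jd/4}n^{-1/2}\big).$$
Otherwise, (2.3) gives $\tau(\gamma)\lesssim\rho_n+\sum_j4^{-j}\delta_j$.

Apart from the weights $L_j$, this sum consists of two geometric series. Their terms at $j=0$ and $j=J$ are $O(\rho_n)$, since $2^{Jd/2}\le2^{J(2r+q)/3}\lesssim n$. A series with ratio different from one thus contributes $O(\rho_n)$. If the first series has ratio one, it contributes $O(n^{-3/4}\log^2n)$. If the second has ratio one, then $d=8$ and it contributes $O(n^{-1/2}\log^2n)$, which is $O(\rho_n)$ unless $r=q=4$.

For part 2, restrict to laws on the grid of mesh $1/k$. On this grid, $\ell_1$-distance $\delta$ from $m$ implies $\tau\ge\delta/(2k^2)$. Apply (4.2) with $\delta=\delta_0$ and $k$ a large multiple of $n^{3/(2r+q)}$. A fixed $2\times2$ table with $\delta\asymp n^{-1/2}$ gives the other term. ∎

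For $d\le3$, the proof of part 1 of Theorem 4.1 works with $n^{-1/2}$ in place of $n^{-2/d}$. The transport dependency test is thus minimax optimal for $d\le3$, optimal up to a logarithm for $d=4$, and polynomially suboptimal for every $d\ge5$.

## Appendix A Omitted statements and proofs

Until the last part of this appendix, $m$ is a positive $C^\infty$ probability density, $d\ge5$, and constants may depend on $m$ and $h$. We write $k_R=R^{-d}k_1(\cdot/R)$ for a smooth, even probability density supported in the ball of radius $R$.

### Regularity of the potentials

The first lemma is a large-scale regularity statement in the spirit of Goldman, Huesmann and Otto (2021). We need it for two rough measures near a non-constant density.

**Lemma A.1 (short displacements).** *If $W_\infty(\alpha,m)$ and $W_\infty(\beta,m)$ are at most $\delta\le1/2$, then every potential $\psi$ as in (2.1) satisfies $\mathrm{Lip}(\psi)\lesssim\delta\log(1/\delta)$.*

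*Proof.* Put $A=\mathrm{Lip}(\psi)$, and suppose that $A/(\delta\log(1/\delta))\to\infty$ along a sequence. Then $\delta\to0$. After adding constants and passing to a subsequence, $\psi$ converges uniformly to a potential for $(m,m)$, which is constant. When uniformly semiconcave functions converge to a smooth function, their supergradients converge locally uniformly. Hence $A\to0$.

Choose a point $p$ of differentiability with $|\nabla\psi(p)|\ge A/2$, and let $e$ be the unit vector in the direction of $\nabla\psi(p)$. Along a subsequence, the 1-Lipschitz functions
$$\tilde\psi(w)=A^{-2}\big(\psi(p+Aw)-\psi(p)\big)$$
converge locally uniformly on $\mathbb R^d$ to some $\psi_\infty$. The function $U=(|w|^2-\psi_\infty)/2$ is convex.

Lift an optimal plan $\pi$ periodically, rescale it in the same way, and divide its mass by $m(p)A^d$. Its displacements are at most $1/2$. Both marginals converge vaguely to Lebesgue measure, since $\delta/A\to0$. Any limit plan lies on the graph of $\partial U$, so $\nabla U$ preserves Lebesgue measure. Almost no vector is a subgradient at two distinct points, and therefore $\det D^2U=1$ in the Alexandrov sense.

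By the Jörgens–Calabi–Pogorelov theorem, every entire convex Alexandrov solution of this equation is a quadratic polynomial (Figalli, 2017, Chapter 4). Being Lipschitz, $\psi_\infty$ is affine. Convergence of the gradients shows that, for each fixed $L\ge1$ and far enough along the sequence,
$$e\cdot\nabla\psi\ge A/4\quad\text{a.e. on }B(p,R),\qquad R=LA.$$

Let $\theta$ solve $\mathrm{div}(m\nabla\theta)=\mathrm{div}\big(e\,k_R(\cdot-p)\big)$. The standard Green function and Schauder estimates for smooth elliptic operators give
$$|\nabla^j\theta(w)|\lesssim(R+|w-p|)^{1-d-j},\qquad j=1,2. \tag{A.1}$$
These two majorants have integrals $O(\log(1/R))$ and $O(1/R)$. They change by bounded factors over distances of order $R$. Testing the equation with $\psi$ yields
$$A/4\le\int\nabla\theta\cdot\nabla\psi\,dm.$$

Let $\mathrm{osc}(w)$ be the diameter of the set of supergradients of $\psi$ on $B(w,\delta)$. For the convex function $G=|w|^2-\psi$, the interior gradient estimate and Poincaré's inequality give
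$$\mathrm{diam}\,\partial G(B(w,\delta))\lesssim\delta^{1-d}\Delta G(B(w,2\delta)).$$
Since $A\le R$, the measure $\Delta G$ has mass $O(R^d)$ on balls of radius $3R$. Hence $\mathrm{osc}$ has average $O(\delta)$ on every ball of radius $R$. A $W_\infty$ coupling of $\beta$ and $m$, followed by Taylor's formula and (A.1), now gives
$$\begin{aligned}\int\nabla\theta\cdot\nabla\psi\,dm&=2\int\nabla\theta(w)\cdot(w-z)\,d\pi+O\big(\delta\log(1/R)\big)\\&=2(\beta-\alpha)\theta+O\big(\delta\log(1/R)+A^2/R\big).\end{aligned}$$
Also $|(\beta-\alpha)\theta|\lesssim\delta\log(1/R)$ by (A.1). We obtain $A\lesssim\delta\log(1/\delta)+A/L$, with a constant independent of $L$. For large $L$, this is a contradiction. ∎

### The flow and the empirical product measure

We work in the setting of Theorem 3.2. For small $s\ge0$, let $u_s$ be the mean-zero solution of
$$-\mathrm{div}(\gamma_s\nabla u_s)=hm.$$
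It is smooth in all variables, and we may take $u=u_0$. The flow of $v_s=\nabla u_s=(v_s^X,v_s^Y)$ carries $m$ to $\gamma_s$.

Integrating the equation for $u_0$ over $y$ gives $\mathrm{div}_x\big(f\,\nabla_x\int u_0\,d\nu\big)=0$. Thus $\int u_0\,d\nu$ is constant, and likewise $\int u_0\,d\mu$. It follows that, under $\gamma_s$,
$$\mathbb E[v_s^X\mid\xi]=O(s),\qquad\mathbb E[v_s^Y\mid\zeta]=O(s). \tag{A.2}$$

Draw $n$ points from $m$ and move them along the flow. At time $s$ they form a sample $z_i=(x_i,y_i)$ from $\gamma_s$. Let $\alpha_s$ be its empirical measure and $\beta_s=\hat\mu_n\otimes\hat\nu_n$ the product of its marginals, with atoms $w_{ij}=(x_i,y_j)$. The statistic is
$$F(s)=T(\alpha_s,\beta_s).$$
Let $\pi=(\pi_{kij})$ be an optimal plan, and normalize the potentials by $m\psi=0$.

From now on, $0\le s\le n^{-1/d}\log n$, and all estimates are uniform in $s$. Put
$$\ell=1/\lfloor n^{1/d}(\log n)^{-3}\rfloor,\qquad\omega=n^{-5/(4d)},$$
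so that $\omega\le\ell$ and $\omega\ell+\ell^3=o(b_n)$. We partition $\mathbb T^d$ into cubes $Q=Q_X\times Q_Y$ of side $\ell$.

**Lemma A.2 (estimated marginals).** *For each $s$, the following statements hold with probability $1-O(1/n)$.*

1. *$W_\infty(\alpha_s,m)\le\ell$, $\mathrm{Lip}(\psi)\le\ell$, and $W_\infty(\hat\mu_n,\mu)+W_\infty(\hat\nu_n,\nu)\lesssim(\log n/n)^{1/(d-3)}$.*
2. *For every cube $Q$,*
$$\Big|\int_{w\in Q}2(w-z)\,d\pi-\int_Q\nabla\psi\,dm\Big|\lesssim\omega\ell^{d+1}.$$
3. *The motion of the atoms $w_{ij}$ is negligible:*
$$\Big|\sum_{k,i,j}\pi_{kij}\,(w_{ij}-z_k)\cdot\big(v_s^X(z_i),v_s^Y(z_j)\big)\Big|\lesssim(\omega+s)\ell.$$

*Proof.* Part 1 follows from (2.5), the bound $W_\infty(\alpha_s,\alpha_0)\lesssim s$, and Lemma A.1.

On this event, only atoms within distance $\ell$ of $w$ can attain the minimum that defines $\psi(w)$. Hence, in a neighborhood of each $Q$, the function $\psi$ is a minimum of at most $N=C(\log n)^{3d}$ quadratics $|w-p|^2+b$, with $p$ within distance $2\ell$ of $Q$. Let $\mathcal G_Q$ be the deterministic class of all such minima.

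Fix a bounded measurable vector field $v$, and consider the functions
$$z=(x,y)\ \longmapsto\ \mathbf 1_{Q_X}(x)\,\partial G\big((x,y');v(z)\big),\qquad G\in\mathcal G_Q,\ y'\in Q_Y. \tag{A.3}$$
They are bounded by $C\ell$ and vanish outside a set of probability $O(\ell^r)$. The derivative of $G$ is the least derivative among the quadratics attaining the minimum. So each subgraph is a fixed Boolean combination of $O(N^2)$ polynomial inequalities of degree at most two in $x$, $v(z)$ and the ordinate. The class is therefore VC-subgraph, with index $V\le(\log n)^C$.

For such a class, with bound $M$ and support of probability $p$, the supremum of the empirical deviations is at most
$$CM\big(\sqrt{pV\log n/n}+V\log n/n\big)$$
with probability $1-n^{-3}$. This is the VC maximal inequality (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1) combined with Talagrand's concentration inequality. Since $n\ell^r\ge n^{q/d}\ge n^{3/d}$, the integrals of (A.3) against $\alpha_s-\gamma_s$ are bounded in absolute value by
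$$(\log n)^C\,\ell^{r+1}(n\ell^r)^{-1/2}\le\omega\ell^{r+1}. \tag{A.4}$$
We take a union bound over all cubes and the finitely many fields used below. We do the same with $X$ and $Y$ exchanged.

For part 2, let $v$ be a coordinate vector or its negative. By (2.2),
$$\int_{w\in Q}2(w-z)\cdot v\,d\pi\ge\int_Q\partial\psi(w;v)\,d(\hat\mu_n\otimes\hat\nu_n).$$
Use (A.4) to replace $\hat\mu_n$ by $\mu$ for each fixed second coordinate. Then replace $\hat\nu_n$ by $\nu$ in the same way. Since $\hat\nu_n(Q_Y)\lesssim\ell^q$ and $\mu(Q_X)\lesssim\ell^r$, the total error is $O(\omega\ell^{d+1})$. Taking both signs of $v$ proves the claim.

For part 3, let $v=\pm(v_s^X,0)$. By (2.2) and (A.4),
$$\sum_{k,i,j}\pi_{kij}\,2(w_{ij}-z_k)\cdot v(z_i)\ge\iint\partial\psi\big((x,y');v(z)\big)\,\gamma_s(dz)\,\hat\nu_n(dy')-\omega\ell.$$
For each $y'$, the function $\psi(\cdot,y')$ is differentiable almost everywhere, with gradient at most $\ell$. The inner integral is therefore $O(s\ell)$ by (A.2). Both signs together bound the $X$-component, and the $Y$-component is symmetric. ∎

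### Fluctuations

As in del Barrio and Loubes (2019), we bound the variance through the potentials and the Efron–Stein inequality.

**Lemma A.3 (potentials and variance).** *We have*
$$\mathbb E\,m\psi^2\lesssim s^2+\ell^4,\qquad \mathrm{Var}\,F(s)\lesssim(s^2+\ell^4)/n.$$
*The same bounds hold if $\beta_s$ is replaced by $m$. In that case, $m$ need not be a product.*

*Proof.* Work on the event of Lemma A.2. Solve $-\mathrm{div}(m\nabla\theta)=\psi m$ with $\|\theta\|_{H^2}\lesssim(m\psi^2)^{1/2}$, and set $\theta_\ell=\theta*k_\ell$. Then $\|\nabla\theta-\nabla\theta_\ell\|_2\lesssim\ell\|\theta\|_{H^2}$. The supremum of $|\nabla^2\theta_\ell|$ over $B(w,C\ell)$ is bounded by a multiple of a local average of $|\nabla^2\theta|$. As a function of $w$, it thus has $L^2$ norm $O(\|\theta\|_{H^2})$. The same is true for $\nabla\theta_\ell$.

Freeze $\nabla\theta_\ell$ on each cube, apply part 2 of Lemma A.2, and use Taylor's formula:
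$$\begin{aligned}m\psi^2=\int\nabla\theta\cdot\nabla\psi\,dm&=2\int\nabla\theta_\ell(w)\cdot(w-z)\,d\pi+O(\ell^2\|\theta\|_{H^2})\\&=2(\beta_s-\alpha_s)\theta_\ell+O(\ell^2\|\theta\|_{H^2}).\end{aligned}$$
Hence $m\psi^2\lesssim\ell^4+\|(\alpha_s-\beta_s)*k_\ell\|_{H^{-2}}^2$. We have
$$\mathbb E(\alpha_s-\beta_s)=(1-1/n)\,s\,hm, \tag{A.5}$$
and each Fourier coefficient of $\alpha_s-\beta_s$ has variance $O(1/n)$. Since $d>4$, summing over the frequencies gives
$$\mathbb E\|(\alpha_s-\beta_s)*k_\ell\|_{H^{-2}}^2\lesssim s^2+\ell^{4-d}/n\le s^2+\ell^4.$$
The potentials are always bounded, so the exceptional event contributes $O(1/n)=O(\ell^4)$. This proves the first bound.

Let $F^{(i)}$ be the statistic after $z_i$ is replaced by an independent copy $z_i'$. Since $(\varphi,\psi)$ remains feasible,
$$n(F-F^{(i)})\le\varphi(z_i)-\varphi(z_i')+\big((\delta_{x_i}-\delta_{x_i'})\otimes\hat\nu_n+\hat\mu_n\otimes(\delta_{y_i}-\delta_{y_i'})\big)\psi+O(1/n).$$
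The Efron–Stein inequality $\mathrm{Var}\,F\le\sum_i\mathbb E(F-F^{(i)})_+^2$ and Jensen's inequality yield
$$n\,\mathrm{Var}\,F\lesssim\mathbb E\big[(\alpha_s+\gamma_s)\varphi^2+(\beta_s+\mu\otimes\hat\nu_n+\hat\mu_n\otimes\nu)\psi^2\big]+n^{-2}.$$
On the event of Lemma A.2, all five measures are within $W_\infty$-distance $O(\ell)$ of $m$. Moreover, $\mathrm{Lip}(\psi)\le\ell$ and $|\varphi+\psi|\le\ell^2$. The bracket is thus $O(m\psi^2+\ell^4)$, which proves the second bound.

If $\beta_s$ is replaced by $m$, the bound $\mathrm{Lip}(\psi)\le\ell$ still follows from Lemma A.1. Part 2 of Lemma A.2 then holds with zero error, so the same proof applies. ∎

### Second moments of the displacements

The density $m^{1-2/d}$ is familiar from bounds on the total cost (Barthe and Bordenave, 2013; Dereich et al., 2013). Huesmann and Wachtel (2026) showed that the limiting constants for different boundary conditions agree. We need a local, matrix-valued statement, which we obtain by cutting off the potentials.

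**Lemma A.4 (equipartition).** *Let $\pi_n$ be random couplings of $\hat m_n$ and $m$ with $\mathbb E\,\pi_nc\le\mathbb E\,T(\hat m_n,m)+o(b_n)$. Assume that their displacements are at most $\ell$ with probability $1-O(1/n)$. Then, for every continuous field $M$ of symmetric matrices,*
$$\mathbb E\int(z-w)^\top M(z)(z-w)\,d\pi_n=\frac{b_n}d\int\mathrm{tr}(M)\,m^{1-2/d}\,dz+o(b_n).$$

*Proof.* We first compare two sampling problems with smooth positive densities $m_1$ and $m_2$. Let $\Theta:O_2\to O_1$ be a diffeomorphism of open sets that carries $m_2|_{O_2}$ to $m_1|_{O_1}$. Samples of size $n$ can then be coupled so that their points in $O_2$ and $O_1$ correspond exactly under $\Theta$. Denote their empirical measures by $\hat m_1$ and $\hat m_2$.

Let $\varphi,\psi$ be potentials for $(\hat m_1,m_1)$ with $m_1\psi=0$. Let $\pi'$ couple $\hat m_2$ and $m_2$, with displacements as in the statement. For a smooth $\chi\ge0$ with compact support in $O_1$, inequality (2.1) gives
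$$\chi(z)\varphi(z)+\chi(w)\psi(w)\le\chi(z)|z-w|^2+\mathrm{Lip}(\chi)\,|z-w|\,|\psi(w)|.$$
Apply this to $(\Theta z,\Theta w)$ and integrate against $\pi'$. For large $n$, pairs at distance at most $\ell$ with one end in $\Theta^{-1}(\mathrm{supp}\,\chi)$ have both ends in $O_2$. By Lemma A.3, the last term has expectation $O(\ell^3)$. Thus
$$\mathbb E\big[\hat m_1(\chi\varphi)+m_1(\chi\psi)\big]\le\mathbb E\int_{O_2\times O_2}\chi(\Theta z)\,|\Theta z-\Theta w|^2\,d\pi'+o(b_n). \tag{A.6}$$

For the uniform density, the optimal plan $\pi^0$ and the normalized potentials are unique. They therefore commute with translations of the sample. Consequently,
$$\mathbb E\int\chi(z)|z-w|^2\,d\pi^0=b_n\int\chi\,dz, \tag{A.7}$$
and the left side of (A.6) has this same value when $m_1$ is uniform. By (2.5) and Lemma A.1, $\pi^0$ is an admissible choice of $\pi'$.

Now fix a small $t\in\mathbb R$ and put $A=\mathrm{Id}+tM$. Near each point $p$ there is a diffeomorphism $\Theta_p$ with
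$$\det D\Theta_p=m,\qquad D\Theta_p(p)=m(p)^{1/d}\det A(p)^{-1/(2d)}A(p)^{1/2}.$$
To construct it, replace the first coordinate by the primitive of $m/m(p)$ in that coordinate, starting from $p_1$, and compose with the displayed matrix. Given $\eta>0$, on a sufficiently small ball around $p$ we have
$$|\Theta_pz-\Theta_pw|^2=\big(1+O(\eta)\big)\,m(p)^{2/d}\det A(p)^{-1/d}\,(z-w)^\top A(z)(z-w).$$
Cover the torus by finitely many such balls, and take a subordinate partition of unity $(\chi_j)$ with charts $\Theta_j$.

Apply (A.6) with $m_1$ uniform, $m_2=m$, $\pi'=\pi_n$ and $\chi=\chi_j\circ\Theta_j^{-1}$. Its left side is $b_n\,m\chi_j$. Dividing by the constant factor above, summing over $j$, and letting $\eta\to0$ after $n\to\infty$, we find
$$\mathbb E\int(z-w)^\top A(z)(z-w)\,d\pi_n\ge b_n\int(\det A)^{1/d}m^{1-2/d}\,dz-o(b_n). \tag{A.8}$$

Next, take $t=0$ and reverse the roles. That is, use $m_1=m$, $m_2$ uniform, $\pi'=\pi^0$, $\chi=\chi_j$ and the maps $\Theta_j^{-1}$. The left sides of (A.6) sum to $\mathbb E\,T(\hat m_n,m)$, and (A.7) evaluates the right sides. This gives
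$$\mathbb E\,\pi_nc\le\mathbb E\,T(\hat m_n,m)+o(b_n)\le b_n\int m^{1-2/d}\,dz+o(b_n). \tag{A.9}$$

Subtract (A.9) from (A.8), divide by $b_n|t|$, and let $n\to\infty$. Since $(\det A)^{1/d}=1+t\,\mathrm{tr}(M)/d+O(t^2)$, the limits $t\downarrow0$ and $t\uparrow0$ give the two required inequalities. ∎

### Local power

*Proof of Theorem 3.2.* The function $F$ is Lipschitz with a deterministic constant. It is a minimum of finitely many smooth functions, indexed by the vertices of the transport polytope and the choices of lifts. For almost every $s$, its derivative can therefore be computed with the optimal plan held fixed:
$$F'(s)=2\sum_{k,i,j}\pi_{kij}\,(z_k-w_{ij})\cdot\Big(\nabla u_s(z_k)-\big(v_s^X(z_i),v_s^Y(z_j)\big)\Big).$$
By part 3 of Lemma A.2, the second velocity contributes $O((\omega+s)\ell)$. For the first, Taylor's formula gives
$$2(z-w)\cdot\nabla u_s(z)=2\big(u_s(z)-u_s(w)\big)+(z-w)^\top\nabla^2u_s(z)(z-w)+O(|z-w|^3).$$
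We take expectations, using (A.5) and $\int hu_s\,dm=I(h)+O(s)$. Uniformly in $s$,
$$\mathbb EF'(s)=2sI(h)+\Sigma(s)+o(s+b_n), \tag{A.10}$$
where
$$\Sigma(s)=\mathbb E\int(z-w)^\top\nabla^2u(z)(z-w)\,d\pi.$$
We claim that, again uniformly,
$$\Sigma(s)=\frac{b_n}d\int\Delta u\;m^{1-2/d}\,dz+o(s+b_n). \tag{A.11}$$

If $s\ge n^{-3/(2d)}$, both $\Sigma(s)$ and $b_n$ are $O(\ell^2)=o(s)$, so (A.11) holds.

Consider instead any sequence $s=s_n\le n^{-3/(2d)}$. Move the first end of $\pi$ back along the flow, and glue the second end to a $W_\infty$-optimal coupling of $\beta_s$ and $m$. This produces a coupling $\pi_n$ of $\alpha_0=\hat m_n$ and $m$. With probability $1-O(1/n)$, each end moves by at most
$$\vartheta=C\big(s+(\log n/n)^{1/(d-3)}\big).$$
The cost and the integral defining $\Sigma$ then change by $O(\ell\vartheta)=o(b_n)$. The triangle inequality also gives $T(\alpha_s,\beta_s)\le T(\alpha_0,m)+O(\ell\vartheta)$. Thus Lemma A.4 applies with $M=\nabla^2u$ and proves (A.11).

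Two integrations by parts identify the constant:
$$\kappa(h)=\int m\,\nabla u\cdot\nabla m^{-2/d}\,dz=-\frac2{d-2}\int\nabla u\cdot\nabla m^{1-2/d}\,dz=\frac2{d-2}\int\Delta u\;m^{1-2/d}\,dz.$$
Integrating (A.10) over $[0,\varepsilon]$, we arrive at
$$\mathbb EF(\varepsilon)-\mathbb EF(0)=I(h)\varepsilon^2+\frac{d-2}{2d}\kappa(h)b_n\varepsilon+o(\varepsilon^2+b_n\varepsilon). \tag{A.12}$$

By Lemma A.3, the standard deviations of $F(\varepsilon)$ and $F(0)$ are
$$O\big(n^{-1/2}(\varepsilon+b_n\log^6n)\big)=o(\varepsilon^2+b_n\varepsilon).$$
The statistic $\tau(\hat\gamma_n)$ has the law of $F(\varepsilon)$. Lemma 2.1 transfers the concentration of $F(0)$ to the permuted sample, so $\tau(\hat\gamma_n^\sigma)=\mathbb EF(0)+o_{\mathbb P}(\varepsilon^2+b_n\varepsilon)$. Together with (A.12), this proves the theorem. ∎

*Proof of Corollary 3.5.* Repeat the preceding proof with $\beta_s=m$. The second velocity is absent, so part 3 of Lemma A.2 is not needed. Lemmas A.1, A.3 and A.4 hold without product structure for $d\ge5$. We obtain (A.12) and the same variance bounds.

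By Chebyshev's inequality, the null quantile is $\mathbb EF(0)+o(\varepsilon^2+b_n\varepsilon)$. This settles the range $\varepsilon\le n^{-1/d}\log n$. For larger $\varepsilon$, use $W(\hat\gamma_n,m)\ge W(\gamma_\varepsilon,m)-O_{\mathbb P}(n^{-1/d})$ and $W(\gamma_\varepsilon,m)\gtrsim\varepsilon$. ∎

### Worst-case power

*Proof of part 2 of Theorem 4.1.* We build many small clusters. The variable $\xi$ is contracted where $\zeta$ is diffuse and dilated where $\zeta$ has an atom. The contraction lowers the empirical cost by more than the dilation raises it.

*Construction.* We use a small $\rho>0$, a large $\lambda_0$ and a small $t>0$, chosen in this order. Until they are fixed, implicit constants depend on $d$ only. Let $k$ be the power of two with $\lambda=n/k^d\in[\lambda_0,2^d\lambda_0)$, and multiply all lengths by $k$.

Take the following independent random variables:

- $P_X$ and $P_Y$, uniform on the integer points of the enlarged tori;
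- $U$ and $U'$, uniform on $[-\rho,\rho]^r$ and $[-\rho,\rho]^q$;
- fair signs $S$ and $S'$.

Set
$$\zeta=\begin{cases}P_Y+U'&S=1,\\P_Y+(\tfrac12,\dots,\tfrac12)&S=-1,\end{cases}\qquad\xi=P_X+(1-tS)U,\qquad\xi'=P_X+(1-tS')U.$$
Let $\gamma$ be the law of $(\xi,\zeta)$. The product $m$ of its marginals is the law of $(\xi',\zeta)$.

The support of $m$ splits into *blocks*, on which $P_X$, $P_Y$ and $S$ are constant. They have diameter $O(\rho)$ and mutual distance at least $1/4$. On this support, $S$ and $\tilde x=x-P_X$ are functions of $z=(x,y)$.

The density of $\gamma$ with respect to $m$ is $1+S\bar S(x)$, where $\bar S(x)=\mathbb E[S'\mid\xi'=x]$. This conditional mean is $O(t)$ except on a shell of mass $O(t)$, so $\mu\bar S^2\lesssim t$.

The function $\chi=S|\tilde x|^2$ has a bounded Lipschitz constant on the support. It satisfies $m\chi=0$ and $\gamma\chi=-2t\,\mathbb E|U|^2$. Hence
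$$\tau(\gamma)\gtrsim t^2\rho^4. \tag{A.13}$$

*The null cost.* Put $V=\mathbb E\,T(\hat m_n,m)$ and $\delta=\rho\lambda^{-1/d}$. The support meets $O(k^dR^{-d})$ dyadic cubes of side $R\ge1$, and $O\big(k^d(1+\rho^d/R^d)\big)$ cubes of side $R\le1$. Applying (2.3) down to side $\delta$ gives $V\lesssim\delta^2+\lambda^{-1/2}$. Since $d>4$, we have $V\lesssim\delta^2$ once $\lambda_0$ is large in terms of $\rho$.

*Moving the sample.* Let $\pi$ be optimal for $(\hat m_n,m)$, chosen as a function of $\hat m_n$. Write $z=(x,y)$ for its source and $w=(x',y')$ for its target. Move each sample point from $(\xi_i',\zeta_i)$ to $(\xi_i,\zeta_i)$ while keeping the plan. The displacement is $O(t)$, and its conditional mean given the original point is $-tS\tilde x+t\bar S(x)\tilde x+O(t^2)$. Expanding the square yields
$$\mathbb E\,T(\hat\gamma_n,m)\le V-t\Gamma+O(t^{3/2}),\qquad\Gamma=\mathbb E\int2S\tilde x\cdot(x-x')\,d\pi. \tag{A.14}$$
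For $z$ and $w$ in the same block,
$$2S\tilde x\cdot(x-x')=\chi(z)-\chi(w)+S|x-x'|^2.$$
For different blocks, the same identity holds with the last term replaced by $O(\rho|z-w|^2)$. Since $\mathbb E(\hat m_n-m)\chi=0$,
$$\Gamma\ge E_+-E_--C\rho V, \tag{A.15}$$
where $E_\pm$ is the expected integral of $|x-x'|^2$ over pairs in a common block with $S=\pm1$.

*Lower bound for $E_+$.* By Markov's inequality, there is a constant $A$ such that the expected mass moved farther than $A\delta$ is at most $1/8$. For small $\rho$, the remaining mass stays in its block.

The positive blocks have total mass $1/2$, and $m$ has density $O(k^{-d}\rho^{-d})$ on them. Consider their points $w$ with $|x'-x|\le\eta\delta$ and $|y'-y|\le A\delta$ for some sample point $(x,y)$. These have mass $O(\eta^rA^q)$, which is at most $1/8$ for a small constant $\eta$. Therefore $E_+\ge\eta^2\delta^2/4$.

*Upper bound for $E_-$.* For a negative block $B$, let $\theta_B$ be the mass that $\pi$ moves into or out of $B$. Let $\hat m_B$ and $m_B$ be the normalized restrictions of $\hat m_n$ and $m$ to $B$, ignoring blocks without sample points.

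The restriction of $\pi$ to $B\times B$ is optimal between its own marginals. These differ from $\pi(B\times B)\hat m_B$ and $\pi(B\times B)m_B$ by $O(\theta_B)$ in total variation. By the triangle inequality, its cost is
$$O\big(\rho^2\theta_B+\hat m_n(B)\,T(\hat m_B,m_B)\big).$$
We have $\mathbb E\sum_B\theta_B\lesssim V$. Negative blocks have dimension $r<d$ and contain $\lambda/2$ sample points on average. Conditioning on these counts, (2.4) and Jensen's inequality give
$$E_-\lesssim\rho^2V+\rho^2\lambda^{-\varsigma}\quad\text{for some }\varsigma\in(2/d,1/2).$$

*Conclusion.* Taking $\rho$ small and then $\lambda_0$ large, (A.15) gives $\Gamma\ge\eta^2\delta^2/8$, uniformly in small $t$. Now fix $t$ so small that $\mu\bar S^2\le1/2$ and the remainder in (A.14) is at most $t\eta^2\delta^2/16$. Returning to the original scale multiplies all costs by $k^{-2}\asymp n^{-2/d}$. By (A.13) and (A.14), for some $c_0>0$,
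$$\tau(\gamma)\ge c_0n^{-2/d},\qquad\mathbb E\,T(\hat\gamma_n,m)\le\mathbb E\,T(\hat m_n,m)-c_0n^{-2/d}.$$

Changing one observation alters either of these empirical costs by $O(1/n)$. Their standard deviations are thus $O(n^{-1/2})=o(n^{-2/d})$. Moreover, (2.4) and the first inequality in (4.1) give $W(\hat\mu_n\otimes\hat\nu_n,m)=o_{\mathbb P}(n^{-1/d})$ under both laws. Hence
$$\tau(\hat\gamma_n)=\mathbb E\,T(\hat\gamma_n,m)+o_{\mathbb P}(n^{-2/d}),$$
and likewise for the null sample $\hat m_n$. Lemma 2.1 transfers the latter statement to the permuted sample. We conclude that
$$D_n\le-c_0n^{-2/d}+o_{\mathbb P}(n^{-2/d}),$$
so the power tends to zero. ∎
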